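\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the diameters of generalised Saxl graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Saxl graph of a finite permutation group joins two points whenever some base of minimum size contains both. The Common Neighbour Conjecture predicted that this graph has diameter at most two for every primitive group. Rizzoli and Thomas recently disproved it for three of the five O'Nan--Scott types. We prove that for the other two, almost simple and diagonal, the diameter is bounded by an absolute constant, whatever the base size. The main ingredient is a bound, independent of the rank, on the diameters of orbital graphs of large valency for the actions of classical groups with the largest point stabilisers.
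\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\mathrm{Sym}(\Omega)$ be a finite permutation group. A \emph{base} for $G$ is a set of points that only the identity fixes pointwise, and the \emph{base size} $b(G)$ is the least cardinality of such a set. Most work on bases concerns primitive groups, which the O'Nan--Scott theorem sorts into five types: affine, almost simple, diagonal, product and twisted wreath.

To describe how the smallest bases are spread over $\Omega$, Burness and Giudici \cite{BG} attached a graph to each group with $b(G)=2$. Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} extended the construction to all base sizes.

\begin{defn}
Suppose that $b(G)\ge2$. The \emph{generalised Saxl graph} $\Sigma(G)$ has vertex set $\Omega$, and its edges are the $2$-subsets of the bases of size $b(G)$.
\end{defn}

This graph is connected when $G$ is primitive, and the central problem is to find out how large its diameter can be.

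\subsection{The diameter problem}

The Common Neighbour Conjecture, posed in \cite{BG} for $b(G)=2$ and in \cite{FHLR} in general, asserts that any two vertices of $\Sigma(G)$ have a common neighbour if $G$ is primitive. It has been verified for a number of families. These include symmetric and alternating groups of large degree with primitive stabilisers \cite{BG}, base-two groups with socle $\mathrm{L}_2(q)$ \cite{BH,CD}, almost simple groups with soluble stabilisers \cite{BH,FHLR}, sporadic groups with $b(G)\ge3$ \cite{FHLR}, and diagonal type groups whose top group is neither alternating nor symmetric \cite{Hu}.

Nevertheless, the conjecture is false. Rizzoli and Thomas \cite{RT} found counterexamples of every base size, and base-two counterexamples of affine, product and twisted wreath type. They conjecture that there are no base-two counterexamples of the remaining two types, and they ask whether the diameter is at most $3$ for every primitive base-two group. To our knowledge, the literature contains no absolute bound for almost simple groups, even when $b(G)=2$. We prove one for both remaining types and all base sizes.

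\begin{thm}\label{t:main}
There is an absolute constant $C$ such that $\diam\Sigma(G)\le C$ for every finite primitive group $G$ of almost simple or diagonal type.
\end{thm}

For $b(G)=2$, this translates as follows.

\begin{cor}
Let $H$ be a maximal subgroup of an almost simple group $G$. If the set $\{g\in G:H\cap H^g=1\}$ is non-empty, then each element of $G$ is a product of at most $C$ of its members.
\end{cor}

\begin{rem}
(i) We do not compute $C$, and our method will not give $2$ or $3$. So the conjecture and the question in \cite{RT} are not settled here, and neither is the existence of a bound for the other three types.

(ii) Primitivity cannot be weakened to quasiprimitivity. Let $S_{2m+1}$ act on $m$-tuples of distinct points. Two tuples form a base precisely when they have no common entry, so the Saxl graph is a blow-up of the odd graph, which has diameter $m$.
\end{rem}

\subsection{Orbital graphs of large valency}

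The usual way to bound the diameter is to show that a random $b(G)$-tuple is likely to be a base. This cannot prove Theorem \ref{t:main}: the exact base size is often unknown, and bases of that size can be rare. Nor is it enough to bound the diameters of all orbital graphs, since these are typically unbounded as the rank grows (see \cite{LMT,MR}). Instead, we use the solution \cite{DHM} of Pyber's conjecture to find one orbital graph of large valency inside $\Sigma(G)$, and then apply the theorem below.

Let $G$ be a primitive almost simple classical group with point stabiliser $H$. In the notation of \cite{KL}, the action is a \emph{subspace action} if $H\in\mathcal C_1$, or if $G$ is symplectic and $H\in\mathcal C_8$. We call it \emph{quadratic} if $H$ is a $\mathcal C_2$-subgroup with two summands, a $\mathcal C_3$- or $\mathcal C_5$-subgroup for a field extension of degree two, or a $\mathcal C_8$-subgroup of a linear group.

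\begin{thm}\label{t:orb}
For each $\e>0$ there is a constant $C(\e)$ such that, in any subspace or quadratic action of a classical group on $\Omega$, every orbital graph of valency at least $|\Omega|^\e$ has diameter at most $C(\e)$.
\end{thm}

In bounded rank this follows from the product theorem \cite{BGT,PS}. The point is that $C(\e)$ does not depend on the rank.

\subsection*{Organisation}
Section \ref{s:pre} collects our tools. Diagonal type groups are treated in Section \ref{s:diag}, and almost simple groups in Section \ref{s:as}, apart from the classical groups of large dimension. These occupy Section \ref{s:cl}, where both proofs are completed.

\section{Preliminaries}\label{s:pre}

\subsection{Basic observations}

Throughout, $G\le\mathrm{Sym}(\Omega)$ is primitive, $b=b(G)\ge2$, $\a\in\Omega$ and $H=G_\a$. We work in a connected $G$-invariant graph on $\Omega$, which is $\Sigma(G)$ unless stated otherwise. The letter $c$ denotes a positive constant whose value may change between occurrences, and \emph{bounded} means bounded by a constant. Constants are absolute, except that they may depend on $\e$ in the proof of Theorem \ref{t:orb}. We may always disregard finitely many groups.

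For an automorphism $g$ of the graph, let $\ell(g)=d(\a,\a^g)$. Then $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. Also $\ell(g)\le2d(\a,\b)$ if $g$ fixes $\b$, so $\ell$ is invariant under conjugation by the stabiliser of $\a$. We call an element, or a set of elements, \emph{short} if $\ell$ is bounded on it.

\begin{thm}\label{t:tools}
The following hold for every $\eta>0$.
\begin{itemize}
\item[\rm(i)] We have $b(G)=O(\log|G|/\log|\Omega|)$.
\item[\rm(ii)] Every element of a non-abelian finite simple group is a commutator, and every element of a finite quasisimple group is a product of two commutators.
\item[\rm(iii)] If $S$ is quasisimple and $|x^S|\ge|S|^\eta$, then every element of $S$ is a product of $O_\eta(1)$ conjugates of $x^{\pm1}$.
\item[\rm(iv)] If $T$ is simple of Lie type and rank $r$, and $A$ is a generating set with $|A|\ge|T|^\eta$, then $A^m=T$ for some $m=O_{r,\eta}(1)$.
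\item[\rm(v)] If $T$ is non-abelian simple and large enough in terms of $\eta$, then $ABC=T$ for all subsets $A,B,C$ of size at least $\eta|T|$.
\end{itemize}
\end{thm}

\begin{proof}
See \cite{DHM} for (i), \cite{LOST} for (ii), \cite{BGT,PS} for (iv) and \cite{Gow,NP} for (v). Part (iii) holds modulo the centre by \cite{LS01}, and then in $S$ by (ii).
\end{proof}

\begin{lem}\label{l:edge}
If $|H|\ge|G|^{c}$, then $\Sigma(G)$ has an edge $\{\a,\g\}$ with $|\g^H|=|\a^{G_\g}|\ge|\Omega|^{c}$.
\end{lem}

\begin{proof}
If $\{\a,\a_2,\dots,\a_b\}$ is a base, then $|H|\le\prod_i|\a_i^H|$. Some factor is thus at least $|H|^{1/b}$, and Theorem \ref{t:tools}(i) applies.
\end{proof}

\subsection{Probabilistic methods}

Following \cite{LS99}, the probability that two random points fail to be a base is at most
\[
\widehat Q(G)=\sum_x\frac{|x^G\cap H|^2}{|x^G|},
\]
where $x$ runs over representatives of the classes of elements of prime order. If $\widehat Q(G)<1/2$, then $b=2$ and $\Sigma(G)$ has valency greater than $|\Omega|/2$, hence diameter at most $2$ (see \cite{BG}). Note that a family of classes of size at least $B$, containing $A$ elements of $H$ in total, contributes at most $A^2/B$.

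\section{Diagonal type groups}\label{s:diag}

Let $G$ have diagonal type, socle $T^k$ and top group $P\le S_k$. We take $\Omega$ to be the set of right cosets in $T^k$ of the diagonal subgroup $\a$, so that $T\le H\le\Aut(T)\times S_k$. If $P\notin\{A_k,S_k\}$, then any two vertices have a common neighbour by \cite[Theorem 5.6]{Hu}. So we assume that $A_k\le P$. For other uses of products of conjugacy classes and of random tuples in these groups, see \cite{Rek} and \cite{Faw}, respectively.

\begin{prop}\label{p:d1}
If $k$ is bounded, then so is $\diam\Sigma(G)$.
\end{prop}

\begin{proof}
We may assume that $T$ is large. By Lemma \ref{l:edge}, some neighbour $\a^x$ of $\a$, with $x\in T^k$, has an orbit of size at least $|T|^c$ under $H$, and hence under the diagonal subgroup $T$. Its stabiliser in the latter is $\bigcap_iC_T(x_1^{-1}x_i)$, so the class of some $x_1^{-1}x_i$ has size at least $|T|^c$. We may multiply $x$ on the left by diagonal elements, and $P$ is transitive on $2$-subsets. So for all $i\ne j$ there is a short element of $T^k$ whose $j$th entry is trivial and whose $i$th entry lies in a class of size at least $|T|^c$.

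By Theorem \ref{t:tools}(iii), there are short elements with trivial $j$th entry and arbitrary $i$th entry. Taking iterated commutators over all $j\ne i$, and using Theorem \ref{t:tools}(ii), we see that the $i$th factor of $T^k$ is short. Hence $T^k$ is short.
\end{proof}

Now let $k$ be large. Since $\Out(T)$ is soluble, $H$ contains the group $A_k$ of even coordinate permutations. Put $t=b-1$, $N=|T|^t$ and $\kappa=2^{42}$. We represent $t$ points of $\Omega$ as the columns of an array with rows $y_1,\dots,y_k\in T^t$. If these points complete $\a$ to a base, then the rows are distinct apart from at most one pair. Conversely, they do so if the rows are distinct and form a set with trivial stabiliser in the group $M=T^t{:}\Aut(T)$ of maps $y\mapsto gy^\varphi$.

\begin{prop}\label{p:d2}
If $k\le N/\kappa$, then any two vertices have a common neighbour.
\end{prop}

\begin{proof}
Let the vertices be $\a$ and $\a^w$, where $w\in T^k$. Choose $y_1,\dots,y_k$ in turn, uniformly at random subject to the $y_i$ being distinct and the $y_iw_i^{-1}$ being distinct. (Here $w_i$ multiplies every coordinate.) There are at least $0.99N$ choices at each step. We show that $Y=\{y_i\}$ has non-trivial stabiliser in $M$ with probability less than $1/2$. The same argument applies to $\{y_iw_i^{-1}\}$, and so for some choice the columns complete both vertices to bases.

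Group the rows into consecutive triples, and call a triple \emph{good} if its first coordinates $u,v,z$ satisfy $\langle u^{-1}v,u^{-1}z\rangle=T$. Two random elements generate $T$ with probability at least $53/90$ by \cite{MQR}, so each triple is good with probability at least $1/2$, given the earlier rows. Thus there are at least $k/10$ good triples with probability at least $0.9$.

A non-identity element $h\in M$ moves a row in each good triple. If there are $k/10$ such triples and $h$ preserves $Y$, then at least $k/20$ rows are images of earlier rows under $h^{\pm1}$. For given $h$, this has probability at most $2^k(3k/N)^{k/20}$. As $|M|\le N^3$, the sum over all $h$ is at most $N^3(2^{22}k/N)^{k/20}$. This is at most $N^{3-k/40}$ if $2^{22}k\le\sqrt N$, and at most $2^{-k}(2^{22}k)^6$ otherwise. Both are less than $0.1$ for large $k$.
\end{proof}

\begin{prop}\label{p:d3}
If $k>N/\kappa$, then $\diam\Sigma(G)$ is bounded.
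\end{prop}

\begin{proof}
Take an array that completes $\a$ to a base. We claim that for a constant $\delta>0$, some column $x$ still takes at least $\max\{2,\delta|T|\}$ values after any $\delta k$ of its entries are deleted. If $|T|\ge8\kappa$, then any column will do, as each value occurs at most $N/|T|+1\le2\kappa k/|T|$ times. If $|T|<8\kappa$ and the claim fails, then each column is constant apart from $\delta k$ entries. Half of the rows then differ from one fixed vector in at most $2\delta t$ places. For small $\delta$ there are at most $\sqrt N<k/2-1$ such vectors, a contradiction.

Let $I,J$ be disjoint sets of coordinates with $|I|\le\delta k/4$ and $|J|=|I|+2$. We have $\ell(x^{-1}x^\pi)\le2$ for $\pi\in A_k$. Take $\pi$ to be a product of disjoint transpositions $(i_p\,j_p)$, for $p$ in any subset of $I$, with one more if parity requires it. After permuting coordinates, we obtain a short element supported on $I\cup J$ whose $p$th entry is $x_{i_p}^{-1}x_{j_p}$ for these $p$, and is trivial for all other $p\in I$.

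It follows that each $w\in T^I$ is the restriction of a short element supported on $I\cup J$. To see this, treat the $p\in I$ in turn, letting $X$ be the set of values of $x$ on the indices not yet used. If $T$ is large, then $w_p\in X^{-1}XX^{-1}X$ by Theorem \ref{t:tools}(v), so a product of two elements as above suffices. If $|T|$ is bounded, then $w_p$ is a product of at most $|T|$ conjugates of one non-trivial element of $X^{-1}X$. Here we use $|T|^2$ elements as above, conjugated by diagonal elements that run $|T|$ times through $T$. In both cases each $p$ uses at most four indices.

Apply this with two disjoint choices of $J$ and take commutators. By Theorem \ref{t:tools}(ii), the subgroup $T^I$ is short. Hence so is $T^k$.
\end{proof}

\section{Almost simple groups}\label{s:as}

From now on $G$ is almost simple with socle $T$.

\subsection{Groups of Lie type of bounded rank}

\begin{prop}\label{p:rank}
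Let $T$ be of Lie type and bounded rank. If $|H|\ge|T|^c$, then every connected $G$-invariant graph on $\Omega$ has bounded diameter. Without any assumption on $H$, the diameter of $\Sigma(G)$ is bounded.
\end{prop}

\begin{proof}
The set $\{g\in T:\ell(g)\le1\}$ contains $H\cap T$, and it generates $T$ by connectedness. As $|\Out(T)|=|T|^{o(1)}$, the first assertion follows from Theorem \ref{t:tools}(iv). Next, there is a constant $\delta>0$ such that every proper subgroup of $T$ has index at least $|T|^\delta$. Hence $\widehat Q(G)\le|H|^2/|T|^\delta$, which deals with the case $|H|<|T|^{\delta/3}$.
\end{proof}

\subsection{Groups with alternating socle}

Let $T=A_n$ with $n$ large. If $H$ is primitive on $\{1,\dots,n\}$, then almost all pairs of points are bases by \cite{CK}, so the diameter is at most $2$. Otherwise $\Omega$ consists of subsets or partitions. Then $S_n$ acts on $\Omega$ and normalises $G$, so it preserves $\Sigma(G)$.

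\begin{prop}\label{p:sets}
If $\Omega$ is the set of $k$-subsets, where $k\le n/2$, then $\diam\Sigma(G)$ is bounded.
\end{prop}

\begin{proof}
Take $\g$ as in Lemma \ref{l:edge}. We have $|\Omega|\ge(n/k)^k$, while at most $(en/i)^{2i}$ sets $\b$ satisfy $|\a\setminus\b|\le i$. So $j=|\a\setminus\b|\ge ck$ for some $\b\in\a^{G_\g}$. The stabiliser of $\g$ in $S_n$ is generated by transpositions, so every value from $0$ to $j$ is attained on its orbit through $\a$. Hence any two sets differing in at most $j$ exchanges are at distance at most $2$, and the diameter is at most $2\lceil k/j\rceil$.
\end{proof}

Now let $\Omega$ be the set of partitions into $a$ blocks of size $m$, and keep $\kappa=2^{42}$.

\begin{lem}\label{l:lll}
Let $\a,\a'\in\Omega$, and let $Y$ be an $n$-set divided into cells of size at most $2a/\kappa$. Call a bijection $\{1,\dots,n\}\to Y$ \emph{separating} if it never sends two points of a block of $\a$ or $\a'$ into the same cell. Then separating bijections exist, and a uniformly random one takes prescribed values at $t\le n/2$ given points with probability at most $(4/n)^t$.
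\end{lem}

\begin{proof}
We use the lopsided local lemma for random bijections \cite{ES,LSz}. A bad event prescribes images in one cell for two points of one block, and has probability $1/n(n-1)$. Each point, and each element of $Y$, is involved in at most $\Delta=4n^2/\kappa$ bad events. With $z=2/n^2$ we have $1/n(n-1)\le z(1-z)^{4\Delta}$, so the lemma applies. By the standard inequality in its proof, conditioning on the absence of bad events multiplies the probability of $t$ prescribed values by at most $(1-z)^{-2t\Delta}\le2^t$.
\end{proof}

\begin{lem}\label{l:two}
If $m\ge100$ and $a\ge\kappa m$, then for all $\a,\a'\in\Omega$, some $\b\in\Omega$ forms a base for $S_n$ with each of them. In particular, there is an $a\times a$ zero-one matrix, with all row and column sums $m$, that no non-trivial pair of row and column permutations preserves.
\end{lem}

\begin{proof}
Let $Y$ have $a$ cells of size $m$, and let $\b$ be their pullback under a random separating bijection. The intersection matrix of $\a$ and $\b$ is a zero-one matrix, and $\{\a,\b\}$ is a base unless it is preserved by some non-trivial $(\sigma,\tau)\in S_a\times S_a$. There are at most $a^{2s}$ such pairs for which the larger of the two supports has size $s$.

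Suppose that $\sigma$ has support of size $s$; the other case is symmetric. Choose $t=\lceil s/6\rceil$ disjoint pairs of blocks $(B,B^\sigma)$. Once the images of the points of $B$ are known, each point of $B^\sigma$ has at most $m^2$ possible images. So the matrix is preserved with probability at most
\[
n^{tm}m^{2tm}(4/n)^{2tm}\le(16m/a)^{sm/6}\le a^{-3s}.
\]
For the last step, $(a/16m)^{m/6}$ is at least $a^{m/12}$ if $16m\le\sqrt a$, and at least $2^m\ge(16m)^6$ otherwise. The total probability of failure for $\a$ or $\a'$ is at most $2\sum_{s\ge2}a^{-s}<1$.
\end{proof}

\begin{prop}\label{p:part}
If $\Omega$ is a set of partitions, then $\diam\Sigma(G)$ is bounded.
\end{prop}

\begin{proof}
Every permutation is a product of two involutions, so it suffices to show that involutions are short. We may discard transpositions lying within a block of $\a$. The others form a multigraph of maximum degree at most $m$ on the blocks of $\a$, and its isomorphism type determines $\ell$. We call the multigraph short if the involution is. It is a union of $2m$ matchings, and we are free to split its edges into boundedly many parts. Put $N=a^{b-1}$.

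\smallskip
\noindent\emph{Case 1. $m\le200$.}
At most $2^a(im)!$ partitions share all but $i$ blocks with $\a$. So by Lemma \ref{l:edge}, at least $ca$ blocks of $\a$ are not blocks of some neighbour $\g$. Greedily choosing transpositions within blocks of $\g$, we find that matchings with at most $ca$ edges are short. Every multigraph splits into boundedly many of these.

\smallskip
\noindent\emph{Case 2. $a$ is bounded.}
We have $|\Omega|\ge2^{n/2}$, and at most $(ea/\delta)^{\delta n}$ partitions arise from $\a$ by moving at most $\delta n$ points. So by Lemma \ref{l:edge}, some neighbour of $\a$ has a block meeting two blocks of $\a$ in at least $cm$ points each. Thus any bundle of at most $cm$ parallel edges is short, which suffices.

\smallskip
In the remaining cases, $m>200$ and $a$ exceeds a large constant.

\smallskip
\noindent\emph{Case 3. $m\ge N/\kappa$.}
Take a base $\{\a,\b_2,\dots,\b_b\}$. The common refinement of the $\b_i$ has at most $N$ cells, and permutations preserving every cell are short. Each block of $\a$ meets at least $m-1$ cells. Let $\delta=1/(10\kappa)$, and form a graph $\Gamma$ by joining two blocks if at least $\delta m$ cells meet both. A multigraph supported on $\Gamma$ with maximum degree at most $\delta m/4$ is short, since we can greedily realise its edges by disjoint transpositions within cells.

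By inclusion--exclusion, $\Gamma$ has no independent set of size $4\kappa$, so it has at least $ca^2$ edges. By dependent random choice \cite[Section 5]{FS}, there is a set $U$ of at least $ca$ blocks in which all but $|U|^2/16$ ordered pairs have at least $ca$ common neighbours. Discard the blocks with more than $|U|/4$ exceptional partners. This leaves a set $U'$ of at least $ca$ blocks, any two of which are joined by at least $ca^3$ walks of length $4$.

Let $x$ be an involution whose multigraph lies on $U'$ and has maximum degree at most $\eta m$, for a small constant $\eta$. For each edge in turn, choose such a walk whose interior avoids the blocks already used $\delta m/20$ times as interior vertices. This is possible, as there are at most $30\eta a/\delta$ of these blocks. Using a new point at every interior step, we can write $x=x_0x_1x_2x_3x_2x_1x_0$, where each $x_i$ is an involution whose multigraph is supported on $\Gamma$ and has maximum degree at most $\delta m/4$. So $x$ is short. The same then holds with any $|U'|$ blocks in place of $U'$, and every multigraph splits into boundedly many parts of this kind.

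\smallskip
\noindent\emph{Case 4. $m<N/\kappa$.}
If $b=2$, apply Lemma \ref{l:two}. Otherwise, let $(M_{uv})$ be a matrix as in that lemma with line sums $100$. Form a multiset $Y$ of $n$ vectors in $\mathbb Z_a^{b-1}$ as follows. Take two copies of $\{(u,v,\dots,v):M_{uv}=1\}$, and add $m-200$ cosets of the diagonal subgroup, using each coset $f$ or $f+1$ times for some $f\le a/\kappa$. Each coordinate divides $Y$ into $a$ blocks of size $m$. The cells of equal vectors have size at most $f+3\le2a/\kappa$.

The doubled set consists of the vectors of multiplicity at least $f+2$. So by the choice of $M$, a permutation of $Y$ preserving all $b-1$ partitions preserves every cell. Given $\a'\in\Omega$, pull these partitions back along a separating bijection. They then complete both $\a$ and $\a'$ to bases, so these vertices have a common neighbour.
\end{proof}

\section{Classical groups of large dimension}\label{s:cl}

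Let $T$ be classical over $\F_q$, with natural module $V$ of large dimension $n$, and let $S$ be the corresponding group $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$ on $V$. We use the description of maximal subgroups in \cite{KL}, and we identify $H$ with its preimage when it acts on vectors. Until Section \ref{ss:rest}, the action is a subspace or quadratic action, and we work in an orbital graph of valency at least $|\Omega|^\e$.

For $H\in\mathcal C_1$, we may take the points of $\Omega$ to be $k$-spaces with $k\le n/2$, or (for linear groups containing graph automorphisms) pairs of subspaces of dimensions $k$ and $n-k$. In the other cases put $k=n$.

\subsection{Unipotent radicals}

Write $Q(E)$ for the unipotent radical of the stabiliser in $S$ of a subspace $E$, which is totally singular if $V$ carries a form. We call $E$ and $E^*$ \emph{opposite} if their stabilisers are opposite parabolic subgroups.

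\begin{lem}\label{l:rad}
Let $ck\le j\le\min\{k,n/10\}$. Let $P$ be the stabiliser in $S$ of a totally singular $j$-space or, in the linear case, of a $j$-space or a flag of type $(j,n-j)$. If the unipotent radicals $Q$ and $Q^-$ of $P$ and of some opposite parabolic subgroup $P^-$ are short, then the diameter is bounded.
\end{lem}

\begin{proof}
Let $g\in S$. In a thick spherical building, two simplices of the same type have a common opposite. For $P$ and $P^g$, this has the form $(P^-)^u$ with $u\in Q$. Then $P^{gu^{-1}}$ is opposite to $P^-$, so it equals $P^v$ for some $v\in Q^-$. Hence $Q^g=Q^{vu}$ is short.

By Witt's lemma, $\a$ can be mapped to any given point by an element of a natural subgroup $S(W)$, where $W$ is a non-degenerate subspace (a direct summand in the linear case) of dimension $\min\{n,10k+10\}$. Some conjugate of $Q$ contains an element $x\in S(W)$ with $(x-1)^2=0$ and $\rk(x-1)\ge j$. Its class has size at least $|S(W)|^c$, so $S(W)$ is short by Theorem \ref{t:tools}(iii).
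\end{proof}

\begin{lem}\label{l:meet}
Let $X$ be the natural module of a quasisimple classical group, and let $X_0$ be a subspace of codimension at least $c\dim X$. Then boundedly many images of $X_0$ under the group have intersection $0$.
\end{lem}

\begin{proof}
If $\dim X$ is bounded, use irreducibility. Otherwise, enlarge $X_0$ so that $X_0^\perp$ is totally singular of dimension $\lfloor c\dim X/3\rfloor$. Such subspaces form one orbit, and boundedly many of them span $X$. In the linear case, argue with annihilators.
\end{proof}

\subsection{Subspace actions}

Let $H\in\mathcal C_1$. Then $|\Omega|\ge q^{kn/5}$, while for a given subspace $X$, only $q^{O(in)}$ subspaces $Y$ of the same dimension satisfy $\dim X/(X\cap Y)\le i$. So $\a=X$ has a neighbour $Y$ with
\begin{equation}\label{e:far}
\dim X/(X\cap Y)\ge ck.
\end{equation}
If $\a$ is a pair of subspaces, this holds for one of its members. Since $H$ then contains a duality interchanging them, it also holds for the other, with a possibly different neighbour.

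\begin{prop}\label{p:par}
If $H$ is parabolic, then the diameter is bounded.
\end{prop}

\begin{proof}
We find opposite subspaces to which Lemma \ref{l:rad} applies.

First let $V$ carry a form, so that $X$ and $Y$ are totally singular. By \eqref{e:far}, there is $E\le Y$ with $ck\le\dim E\le n/10$ and $E\cap X=0$, such that either $E\cap X^\perp=0$ or $E\le X^\perp$. The group $Q(E)$ fixes $Y$, so it is short. In the first case, $X$ contains an opposite $E^*$ of $E$, and $Q(E^*)\le H$. In the second, $E$ embeds in $X^\perp/X$. After lowering $\dim E$ by one if it exceeds $1$, Witt's lemma in $X^\perp/X$ shows that some $H$-image of $E$ is opposite to $E$. (If $X^\perp/X$ is an orthogonal $2$-space, then $H$ swaps its two singular points, by maximality.)

Now let $T$ be linear, and write $\a=(U\le W)$, with $W=U$ if $\a$ is a single subspace. Here $Q(E)\le H$ whenever $E\le U$ or $E\ge W$. By \eqref{e:far}, there is a subspace $E$ of dimension $j$, with $ck\le j\le n/10$, such that $Q(E)$ is short and $E\cap U=0$. We may assume that $E\cap W=0$ or $E\le W$. In the first case, take a complement of $E$ containing $W$. In the second case $W\ne U$, so we can also argue dually. Decreasing $j$ if necessary, we get $E^*$ of codimension $j$ such that $Q(E^*)$ is short, $E^*+W=V$, and either $E^*+U=V$ or $E^*\ge U$. If $E^*+U=V$, take a complement of $E^*$ inside $U$. Otherwise $(E+U)/U$ and $(E^*\cap W)/U$ have complementary dimensions in $W/U$, so some $H$-image of $E$ is a complement of $E^*$.
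\end{proof}

\begin{prop}\label{p:even}
Let $q$ be even. If $G$ is orthogonal and acts on non-singular $1$-spaces, or is symplectic and acts on quadratic forms, then every orbital graph has diameter at most $2$.
\end{prop}

\begin{proof}
In the first case, represent points by vectors of norm $1$. The orbital of two distinct points $u,v$ is determined by $(u,v)$. For any $\lambda$, there is a third point $w$ with $(u,w)=(v,w)=\lambda$.

In the second, let $\a$ be the form $f$. The points are the forms $f_v=f+(\,\cdot\,,v)^2$ with $f(v)=\mu^2+\mu$ for some $\mu\in\F_q$. The orbital of distinct points $f_u,f_v$ is determined by $f_u(u+v)$; let $\lambda$ be its value on edges. Given $v\ne0$, choose $u\notin\langle v\rangle$ with $f(u)=\lambda$ and $(u,v)=\mu$. Then $f_u(u+v)=\lambda$, so $f_u$ is adjacent to $f$ and $f_v$.
\end{proof}

For the next two propositions we regard a linear group as a unitary group. That is, we replace its natural module $V_1$ by $V=V_1\oplus V_1^*$, a hermitian module over $F=\F_q\times\F_q$. Graph automorphisms then act semilinearly, decompositions of $V_1$ become non-degenerate submodules, and flags of type $(j,n-j)$ become totally singular free submodules of rank $j$. For the other groups, $F$ is the field over which $V$ is defined.

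If $E,E^*$ are opposite and $D=(E+E^*)^\perp$, then $g\mapsto(g-1)|_D$ is an epimorphism
\begin{equation}\label{e:hom}
Q(E)\to\Hom_F(D,E).
\end{equation}
We denote its kernel by $Z(E)$.

\begin{prop}\label{p:nd}
If $\a=X$ is non-degenerate and $k\le n/4$, then the diameter is bounded.
\end{prop}

\begin{proof}
Take $Y$ as in \eqref{e:far}, and choose opposite $E,E^*\le(X+Y)^\perp$ of dimension $\lceil k/10\rceil$. The group $S(X^\perp)$ is transitive on such pairs in $X^\perp$. So the stabiliser $H_0$ of $(E,E^*)$ in $H$ induces the same group on $X$ as $H$ does, and this group is irreducible since $H$ is maximal. By Lemma \ref{l:meet}, or by irreducibility if $k$ is bounded, there are boundedly many $H_0$-images $Y_1,\dots,Y_r\le D$ of $Y$ with $X\cap Y_1\cap\dots\cap Y_r=0$.

Every member of $\Hom_F(D,E)$ is therefore a sum of $r+1$ maps, each vanishing on one of $X,Y_1,\dots,Y_r$. Any lift of such a map under \eqref{e:hom} fixes $\a$ or one of its neighbours. So $Q(E)$ is short, and likewise $Q(E^*)$. Now apply Lemma \ref{l:rad}.
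\end{proof}

\subsection{Quadratic actions}

We treat the non-degenerate subspaces with $k>n/4$ along with the quadratic actions. In all these cases $H$ is the normaliser of a semisimple ring $\A=F\oplus\theta F$ of additive maps of $V$, and the perpendicular space of an $\A$-submodule is an $\A$-submodule. For $\mathcal C_1$ and $\mathcal C_2$, the map $\theta$ is the projection onto a summand. For $\mathcal C_3$, it generates the extension field. For $\mathcal C_5$, it is the semilinear involution defining the subfield structure. For $\mathcal C_8$, it is the involution swapping $V_1$ and $V_1^*$ by means of the form.

Let $K$ be the derived group of the centraliser of $\A$ in $S$. It has index $q^{O(1)}$ in $H$, and it is a product of at most two quasisimple classical groups of dimension at least $n/4$. It acts on the $\A$-submodules of each homogeneous component of $V$ as one of these factors acts on the subspaces of its natural module or its dual. If $E,E^*$ are opposite free $\A$-submodules, then $K\cap Q(E)$ is the corresponding unipotent radical in $K$, and its image under \eqref{e:hom} is $\Hom_\A(D,E)$.

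\begin{prop}\label{p:quad}
In these actions the diameter is bounded.
\end{prop}

\begin{proof}
\emph{Step 1. A short element of small support that moves $\theta$ far.}
We measure ranks over a subfield of index at most $2$ in $\F_q$ over which $\theta$ is linear. Let $\g$ be a neighbour of $\a$, and let $K_\g$ be the conjugate of $K$ that belongs to $\g$. The orbit $\a^{K_\g}$ has size at least $q^{cn^2}$, and $\a^y$ is determined by $\theta^y$. Only $q^{O(in)}$ maps have rank at most $i$, so $\rk(\theta-\theta^y)\ge cn$ for some $y\in K_\g$.

Fix a small constant $\eta>0$. By Theorem \ref{t:tools}(iii), $y$ is a product of boundedly many elements $x\in K_\g$ with $\rk(x-1)\le\eta n$. The function $y\mapsto\rk(\theta-\theta^y)$ is subadditive, so one of these factors satisfies
\[
\ell(x)\le2,\qquad\rk(x-1)\le\eta n,\qquad\rk(\theta-\theta^x)\ge cn.
\]
As $\eta$ is small, $x$ centralises opposite totally singular free $\A$-submodules $E,E^*$ of $\A$-rank $\lfloor n/100\rfloor$. Then $D=(E+E^*)^\perp$ is invariant under $\A$ and $x$.

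\smallskip
\noindent\emph{Step 2. Module structures on $D$ that agree nowhere.}
The kernel $D_0$ of $\theta-\theta^x$ on $D$ consists of the vectors on which $e$ and $e^x$ agree for all $e\in\A$. It is therefore an $\A$-submodule. By maximality, either $H$ is transitive on the homogeneous components of $V$, or it has two orbits. In the latter case, the sums of the two orbits are $V_1$ and $V_1^*$, or $X$ and $X^\perp$, and duality shows that $\theta-\theta^x$ has the same rank on both. So every orbit contains a component in which $D_0$ has codimension at least $cn$.

The stabiliser $H_0$ of $(E,E^*)$ in $H$ permutes the components as $H$ does, because $K$ is transitive on such pairs. By Lemma \ref{l:meet}, there are boundedly many $h_1,\dots,h_r\in H_0$ with $\bigcap_iD_0^{h_i}=0$. Put $x_0=1$ and $x_i=x^{h_i}$. These elements are short and centralise $E+E^*$. Let $D_i$ be the $\A$-module obtained by letting $\theta$ act on $D$ as $\theta_i=\theta^{x_i}$. No non-zero vector of $D$ has the same image under all the $\theta_i$.

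\smallskip
\noindent\emph{Step 3. Every map in $\Hom_F(D,E)$ has a short lift.}
The multiplication map $\A\otimes_FD\to D_i$ has kernel $\{\theta\otimes v-1\otimes\theta_i(v):v\in D\}$. By Step 2, these kernels intersect in $0$. Thus $\A\otimes_FD$ embeds in $\bigoplus_iD_i$, and it is a direct summand since $\A$ is semisimple. It follows that
\[
\Hom_F(D,E)=\Hom_\A(\A\otimes_FD,E)=\sum_{i=0}^r\Hom_\A(D_i,E).
\]
The $i$th summand is the image under \eqref{e:hom} of the short group $(K\cap Q(E))^{x_i}$. This proves the claim, and the same argument applies to $E^*$.

\smallskip
\noindent\emph{Step 4. The kernel $Z(E)$ is short.}
Identify $Z(E)$ with a group of maps $E^*\to E$. Up to sign, the commutator of lifts of $\varphi,\psi\in\Hom_F(D,E)$ is $\varphi\psi^\dagger-\psi\varphi^\dagger$, where $\dagger$ denotes the adjoint. Since $D$ is large, $\varphi\psi^\dagger$ can be any map $E^*\to E$. So every element of $Z(E)$ is a commutator of two short elements, unless $T$ is symplectic and $q$ is even.

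In that case $Z(E)$ is the group of symmetric matrices, and we have shown that the subgroups $Z_0(E)$ and $Z_0(E^*)$ of alternating matrices are short. Each non-trivial coset of $Z_0(E)$ in $Z(E)$ contains a transvection $t_e\colon v\mapsto v+(v,e)e$ with $0\ne e\in E$. The group $K$ is a product of symplectic groups, and a transvection of one of its factors gives an element of $Z(E)\setminus Z_0(E)$. So some $t_{e_0}$ is short. Given $e$, choose $0\ne f\in E^*$ perpendicular to $e_0$ and $e$. Three elements of $Z_0(E^*)\cup Z_0(E)$ map $e_0\mapsto e_0+f\mapsto e+f\mapsto e$, so $t_e$ is short too.

Hence $Q(E)$ and $Q(E^*)$ are short, and Lemma \ref{l:rad} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orb}]
For bounded $n$, the valency hypothesis gives $|H|\ge|T|^c$, and we use Proposition \ref{p:rank}. For large $n$, combine Propositions \ref{p:par}, \ref{p:even}, \ref{p:nd} and \ref{p:quad}.
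\end{proof}

\subsection{The remaining actions}\label{ss:rest}

Here $V$ is once more the natural module. The following estimate uses the method of \cite{Bur,LS99}.

\begin{prop}\label{p:rest}
If the action is neither a subspace action nor quadratic, then $\widehat Q(G)\to0$ as $n\to\infty$, uniformly in $q$.
\end{prop}

\begin{proof}
Let $\delta=1$ if $T$ is linear or unitary, and $\delta=1/2$ otherwise, so that $|T|=q^{\delta n^2+O(n)}$. Let $m$ be the number of summands if $H\in\mathcal C_2$, and the degree of the field extension if $H\in\mathcal C_3\cup\mathcal C_5$. Let $m=d_1^2$ if $H\in\mathcal C_4$ has tensor factors of dimensions $d_1\le d_2$, and let $m=\infty$ if $H\in\mathcal C_6\cup\mathcal C_7\cup\mathcal S$. Then $m\ge3$ and $|H|\le|T|^{1/m+o(1)}$, by \cite{KL,Lie}.

For $x\in\PGL(V)$, let $\nu(x)$ be the codimension of a largest eigenspace over $\overline\F_q$. Let $x\in G$ have prime order $r$. We use the standard class size estimates (see \cite[Section 3]{LS99} and \cite[Chapter 3]{BGb}): if $x\in\PGL(V)$ and $\nu(x)=s$, then
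\[
|x^T|\ge q^{(\delta-o(1))\,s\max\{2(n-s),\,n\}},
\]
and if $x\notin\PGL(V)$, then $|x^T|=|T|^{1-1/r}q^{O(n)}$.

\smallskip
\noindent\emph{Elements with $\nu(x)=s\le n/10$.}
We claim that $H$ contains $h_s\le q^{(2/3+o(1))\delta ns}$ such elements. Each lifts to an isometry with $\rk(x-1)=s$. Choosing the image of $y-1$ first, we see that an isometry group of dimension $d$ over $\F_q$ has at most $4q^{2\delta du}$ elements $y$ with $\rk(y-1)=u$. We also use the inequality $\nu([x,y])\le2\nu(x)$.

For $\mathcal C_2$, a cycle of $l$ summands with return map $y$ contributes $(l-1)n/m+\rk(y-1)$ to $s$, and so $h_s\le n^{O(s)}q^{2\delta ns/m}$. For $\mathcal C_3$, taking a commutator shows that $x$ centralises the extension field, so $h_s\le4q^{2\delta ns/m}$. The same bound holds for $\mathcal C_5$. For $\mathcal C_4$, we have $\nu(x_1\otimes x_2)\ge\max\{d_2\nu(x_1),d_1\nu(x_2)\}$ by \cite[Lemma 3.7]{LS99}, whence $h_s\le q^{2\delta ns/m+O(s)}$. For an alternating or symmetric group on its fully deleted permutation module, $h_s\le n^{O(s)}$.

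In all other cases, $|H|\le q^{O(n)}$ and $\nu(x)\ge\sqrt n/2$ for $1\ne x\in H\cap\PGL(V)$. For $\mathcal S$, see \cite{Lie} and \cite[Theorem 7.1]{GS}. For $\mathcal C_6$ and $\mathcal C_7$, take a commutator with an element of the extraspecial-type subgroup or of the base group. This proves the claim. These elements therefore contribute at most $\sum_{s\ge1}q^{(4/3-9/5+o(1))\delta ns}=o(1)$ to $\widehat Q(G)$.

\smallskip
\noindent\emph{The other elements.}
These satisfy $|x^T|\ge|T|^{0.17}$. If $m\ge13$, they contribute at most $|H|^2/|T|^{0.17}=o(1)$. So let $m\le12$. Then $H$ has a normal subgroup $K$ of index $q^{O(1)}$ and order $|T|^{1/m}q^{O(n)}$, which is a product of at most $m$ quasisimple classical groups. In particular, $H$ has $q^{O(n)}$ conjugacy classes by \cite{LP}. It suffices to prove that
\begin{equation}\label{e:class}
|x^K|\le|x^T|^{1/m}q^{O(n)}
\end{equation}
for $x\in H$ of prime order, since the contribution is then at most $q^{O(n)}|T|^{-0.17/3}=o(1)$.

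An automorphism of $K$ of order dividing $r$ centralises at least $|K|^{1/r}q^{-O(n)}$ elements, which gives \eqref{e:class} for $x\notin\PGL(V)$. Now let $x\in\PGL(V)$. For a linear map $y$, let $e(y)$ be the dimension of its commuting algebra, so that $|C_T(x)|=q^{\delta e(x)+O(n)}$. We must show that $|C_K(x)|\ge q^{\delta e(x)/m-O(n)}$. Now $e$ is the sum of the squares of the parts of the conjugate Jordan partitions. Hence $\sqrt e$ is subadditive on direct sums, and so on extensions, by semicontinuity.

The case $\mathcal C_5$ is immediate. For $\mathcal C_4$, we have $e(x_1\otimes x_2)\le d_1^2e(x_2)$, as required. For $\mathcal C_2$ and $\mathcal C_3$, the element $x$ permutes $m$ summands of $V\otimes\overline\F_q$. If its cycles have lengths $l_i$ and return maps $y_i$, then $|C_K(x)|=q^{\delta\sum_ie(y_i)+O(n)}$, while
\[
e(x)\le\Big(\sum_i\sqrt{l_i\,e(y_i)}\Big)^2\le m\sum_ie(y_i)
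\]
by the Cauchy--Schwarz inequality. This proves \eqref{e:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Diagonal type groups are covered by Section \ref{s:diag}. By Section \ref{s:as} and the classification of finite simple groups, we may assume that $T$ is classical of large dimension. In a subspace or quadratic action we have $|H|\ge|G|^{1/3}$. Lemma \ref{l:edge} then gives an orbital graph of valency at least $|\Omega|^c$ inside $\Sigma(G)$, and Theorem \ref{t:orb} bounds its diameter. In every other action, Proposition \ref{p:rest} gives $\diam\Sigma(G)\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{Approximate subgroups of linear groups}, Geom. Funct. Anal. \textbf{21} (2011), 774--819.

\bibitem{Bur} T.C. Burness, \emph{On base sizes for actions of finite classical groups}, J. Lond. Math. Soc. \textbf{75} (2007), 545--562.

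\bibitem{BGb} T.C. Burness and M. Giudici, \emph{Classical groups, derangements and primes}, Cambridge Univ. Press, 2016.

\bibitem{BG} T.C. Burness and M. Giudici, \emph{On the Saxl graph of a permutation group}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 219--248.

\bibitem{BH} T.C. Burness and H.Y. Huang, \emph{On the Saxl graphs of primitive groups with soluble stabilisers}, Algebr. Comb. \textbf{5} (2022), 1053--1087.

\bibitem{CK} P.J. Cameron and W.M. Kantor, \emph{Random permutations: some group-theoretic aspects}, Combin. Probab. Comput. \textbf{2} (1993), 257--262.

\bibitem{CD} H. Chen and S. Du, \emph{On the Burness--Giudici conjecture}, Comm. Algebra \textbf{51} (2023).

\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, \emph{A proof of Pyber's base size conjecture}, Adv. Math. \textbf{331} (2018), 720--747.

\bibitem{ES} P. Erd\H{o}s and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

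\bibitem{Faw} J.B. Fawcett, \emph{The base size of a primitive diagonal group}, J. Algebra \textbf{375} (2013), 302--321.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{FHLR} S.D. Freedman, H.Y. Huang, M. Lee and K. Rekv\'enyi, \emph{On the generalised Saxl graphs of permutation groups}, arXiv:2410.22613.

\bibitem{Gow} W.T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{GS} R.M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

\bibitem{Hu} H.Y. Huang, PhD thesis, University of Bristol.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{Lie} M.W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. Lond. Math. Soc. \textbf{50} (1985), 426--446.

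\bibitem{LMT} M.W. Liebeck, D. Macpherson and K. Tent, \emph{Primitive permutation groups of bounded orbital diameter}, Proc. Lond. Math. Soc. \textbf{100} (2010), 216--248.

\bibitem{LOST} M.W. Liebeck, E.A. O'Brien, A. Shalev and P.H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008; \emph{Commutators in finite quasisimple groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1079--1092.

\bibitem{LP} M.W. Liebeck and L. Pyber, \emph{Upper bounds for the number of conjugacy classes of a finite group}, J. Algebra \textbf{198} (1997), 538--562.

\bibitem{LS99} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{LS01} M.W. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. \textbf{154} (2001), 383--406.

\bibitem{LSz} L. Lu and L. Sz\'ekely, \emph{Using Lov\'asz local lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

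\bibitem{MR} A. Mar\'oti and K. Rekv\'enyi, \emph{On the orbital diameter of classical groups in standard action}, arXiv:2601.20508.

\bibitem{MQR} N.E. Menezes, M. Quick and C.M. Roney-Dougal, \emph{The probability of generating a finite simple group}, Israel J. Math. \textbf{198} (2013), 371--392.

\bibitem{NP} N. Nikolov and L. Pyber, \emph{Product decompositions of quasirandom groups and a Jordan type theorem}, J. Eur. Math. Soc. \textbf{13} (2011), 1063--1077.

\bibitem{PS} L. Pyber and E. Szab\'o, \emph{Growth in finite simple groups of Lie type}, J. Amer. Math. Soc. \textbf{29} (2016), 95--146.

\bibitem{Rek} K. Rekv\'enyi, \emph{On the orbital diameter of groups of diagonal type}, J. Combin. Theory Ser. A \textbf{190} (2022).

\bibitem{RT} A. Rizzoli and A.R. Thomas, \emph{Common neighbour conjectures for Saxl graphs fail at every base size}, arXiv:2609.01367.

\end{thebibliography}

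\end{document}
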